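# Algebraization of tame isocrystals beyond semistable reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Proietto proved that tame log overconvergent isocrystals on the special fibre of a proper semistable pair algebraize, fully faithfully, to regular connections on the generic fibre. We prove this for all proper log smooth models with reduced special fibre, and more generally for normal models that are toroidal along the boundary outside a subset of codimension three in the special fibre. We identify the essential image and show that "three" cannot be replaced by "two". For toroidal models we also compare cohomology in all degrees.

## 1. Introduction

Let $V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformizer $\pi$, fraction field $K$ and residue field $k$. We normalize $|p|=1/p$. For a $V$-scheme $X$ of finite type, $\widehat X_K$ is the generic fibre of its formal completion, and $]Z[$ is the tube of $Z\subset X_k$. Points of analytic spaces are Berkovich points.

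### 1.1. Known results

Christol and Mebkhout [CM] algebraized overconvergent isocrystals on curves with good reduction, under non-Liouville hypotheses. In higher dimension, Kedlaya [Ke1] and Shiho [Sh1] extended tame isocrystals logarithmically across a normal crossing divisor in a smooth variety. With GAGA, this algebraizes them in the case of good reduction. The comparison of cohomology with coefficients in that case goes back to Baldassarri and Chiarellotto [BC].

To my knowledge, the best algebraization theorem in higher dimension is the following.

> **Theorem** (Di Proietto [DP]). Let $X/V$ be proper and semistable, $D$ a relative normal crossing divisor, and $U=X\setminus D$. Let $\Sigma$ be a set of exponents as in §1.2. There is a fully faithful functor from log overconvergent isocrystals on $(U_k,X_k)$ with $\Sigma$-unipotent monodromy to regular connections on $U_K$. Its image is given by a convergence condition.

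Di Proietto and Shiho [DPS] showed that, when $\Sigma$ is a group modulo $\mathbb Z$, this is a tensor functor whose image is closed under subquotients and extensions. Later work includes a purity theorem for $F$-isocrystals [Sh2], a relative Fuchs theorem [Wa], and semistable reduction over Laurent series fields [LSF]. The algebraization theorems above all require smoothness or semistability at every point of the model.

### 1.2. Definitions

A **pair** $(X,D)$ consists of a normal, separated, flat $V$-scheme $X$ of finite type and pure relative dimension $d$, and a reduced closed subscheme $D$, flat over $V$ and of pure codimension one (possibly empty). Put $U=X\setminus D$. We require that $U_K$ be smooth and that a **good open** exist. This is an open $G\subset X$ containing the generic points of $X_k$ and of $D_k$, such that $G$ and $G\cap D$ are smooth over $V$.

Let $N$ be a lattice and $P\subset N_{\mathbb R}$ a rational polyhedron containing no line. Put
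$$T_P=\operatorname{Spec}V[\pi^a\chi^m:\ (m,a)\in N^\vee\times\mathbb Z,\ a+\langle m,\cdot\rangle\ge0\text{ on }P].$$
Let $D_P$ be the closure of the toric boundary of its generic fibre. We use the standard dictionary [KKMS, IV.3], [Gu]:

* Torus orbits $O_\Phi$ in the special fibre correspond to faces $\Phi$ of $P$, and have codimension $\dim\Phi$ there.
* We have $O_\Phi\subset D_P$ exactly when $\Phi$ is unbounded.
* The special fibre is reduced exactly when the vertices of $P$ lie in $N$.

The pair is **toroidal at** $x\in D_k$ if some étale neighbourhood of $x$ has an étale map to $Y\times_VT_P$ under which $D$ is the preimage of $Y\times D_P$. Here $P$ has vertices in $N$, and $Y$ is *any* flat affine $V$-scheme of finite type with smooth generic fibre and geometrically reduced special fibre.

Semistable pairs are the case where $Y$ is semistable and $P=\mathbb R_{\ge0}^s$.

More generally, let $(X,\mathcal M)$ be fs log smooth over $V$ with its standard log structure, and suppose $X_k$ is reduced. Let $D$ be the closure of the locus in $X_K$ where $\mathcal M$ is nontrivial. Then $(X,D)$ is toroidal along all of $D_k$. Indeed, reducedness makes the class of $\pi$ primitive in $\overline{\mathcal M}{}^{\rm gp}_{\bar x}$. So there is a local chart by $\overline{\mathcal M}_{\bar x}$ sending this class to $\pi$. The resulting strict map to a scheme $T_P$ is smooth by [Ka, 3.12], and reducedness forces the vertices to be integral.

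For each irreducible component of $D$, fix a subset of $\mathbb Z_p$ in which no difference is a nonzero integer or a $p$-adic Liouville number. We write $\Sigma$ for this collection, and for the relevant member of it. These are the hypotheses of [DP], indexed as in [DPS].

Let $\mathrm{MIC}^\dagger(X)$ be the category of vector bundles with integrable connection on a variable strict neighbourhood of $]U_k[$ in $\widehat X_K$. Let $j^\dagger:\mathrm{MIC}(U_K)\to\mathrm{MIC}^\dagger(X)$ be restriction. A connection is **generically convergent** if it is a convergent isocrystal over some dense smooth open of $U_k$. Equivalently, its generic radius of convergence is $1$ above each generic point of $X_k$. Define two full subcategories:

* $\mathcal I_\Sigma(X)\subset\mathrm{MIC}^\dagger(X)$ consists of the objects whose restriction to some good open $G$ is an overconvergent isocrystal on $(U_k\cap G_k,G_k)$ with $\Sigma$-unipotent monodromy, in the sense of [Sh1].
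* $\mathcal R_\Sigma\subset\mathrm{MIC}(U_K)$, for $X$ proper, consists of the regular, generically convergent connections with exponents in $\Sigma+\mathbb Z$.

The stratification of an isocrystal is the Taylor series of its connection. So overconvergent isocrystals (when $U$ is smooth) and log overconvergent isocrystals (when $X$ is log smooth), with $\Sigma$-unipotent monodromy at the generic points of $D_k$, form full subcategories of $\mathcal I_\Sigma(X)$.

### 1.3. Results

**Theorem A.** *Let $(X,D)$ be a proper pair.*

1. *The functor $j^\dagger$ maps $\mathcal R_\Sigma$ fully faithfully into $\mathcal I_\Sigma(X)$.*
2. *Let $Z\subset X_k$ be closed of codimension at least $3$ in $X_k$, and suppose the pair is toroidal at every point of $D_k\setminus Z$. Then both functors*
$$\mathcal R_\Sigma\longrightarrow\mathcal I_\Sigma(X)\longrightarrow\mathcal I_\Sigma(X\setminus Z)$$
*are equivalences. In particular, there is a fully faithful algebraization functor $\mathcal I_\Sigma(X)\to\mathrm{MIC}(U_K)^{\rm reg}$ with essential image $\mathcal R_\Sigma$.*

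**Theorem B.** *Let $(X,D)$ be proper and toroidal at every point of $D_k$. Let $\mathcal E,\mathcal E'\in\mathcal R_\Sigma$ and $\mathcal G=\mathcal Hom(\mathcal E,\mathcal E')$. Then for all $i$,*
$$H^i_{\rm dR}(U_K,\mathcal G)\xrightarrow{\ \sim\ }\varinjlim_W H^i_{\rm dR}(W,\mathcal G),$$
*where $W$ runs over the strict neighbourhoods of $]U_k[$.*

**Theorem C.** *Theorem A(2) is false with codimension $2$ in place of $3$. There is a counterexample with $X=\mathbb P^2_V$ and $Z$ a point, given by a rank one isocrystal that comes from no algebraic connection on $U_K$, regular or not.*

For semistable pairs, the functor of Theorem A restricts to Di Proietto's. What is new is the following.

* Normal crossings are replaced by arbitrary toroidal boundaries. This covers every proper fs log smooth model with reduced special fibre.
* The toroidal condition is needed only at points of codimension at most one in $D_k$, and this is optimal. For example, the theorem applies to any smooth surface in $\mathbb P^3_K$ whose reduction has isolated singularities, however bad.
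* No semistability is needed away from $D$.
* The isocrystal need only be given outside $Z$, and no Frobenius structure is assumed.
* Theorem B extends full faithfulness, which is its case $i=0$, to all degrees.

The tensor statements of [DPS] also carry over. Indeed, $j^\dagger$ is a tensor functor, and each condition defining $\mathcal R_\Sigma$ is stable under subquotients and extensions.

The main step is the extension theorem of §5. We subdivide a toric chart until it becomes a finite quotient of a product. This creates new boundary components in the special fibre, along which nothing is assumed. A maximum principle gives the Robba condition along them, and a connectedness argument determines their exponents. A Hartogs theorem then handles $Z$.

## 2. Hartogs theorems

We use two standard facts.

**(M)** Let $X$ be affine, flat and of finite type over $V$, with equidimensional generic fibre. If $G\subset X$ is open and $G_k$ is dense in $X_k$, restriction from $\widehat X_K$ to $\widehat G_K$ preserves the supremum norm [Bk, 2.4.4]. We apply this to vector bundles on reduced affinoids by writing them as summands of free modules.

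**(F)** A section of a vector bundle on a strict neighbourhood that vanishes on $]U_k[$ vanishes on a smaller strict neighbourhood [Be, §2.1].

The next lemma is a case of the Grothendieck–Raynaud theory of formal extension [Ra]. We include a proof, which uses derived completeness in the manner of [BdJ].

**Lemma 2.1.** *Let $X$ be flat of finite type over $V$, with $X_K$ normal of pure dimension $d$, and let $Z\subset X_k$ be closed. Restriction of reflexive coherent sheaves from $\widehat X_K$ to $]X_k\setminus Z[$ is*

*(a) fully faithful if $\dim Z\le d-2$;*

*(b) an equivalence if $\dim Z\le d-3$.*

*Proof.* First let $X=\mathbb A^d_V$. Put $R=V\langle x_1,\dots,x_d\rangle$ and $\mathfrak U=\operatorname{Spf}R\setminus Z$.

For (a), the rings $R/\pi^n$ are Cohen–Macaulay, so $\Gamma(\mathfrak U,\mathcal O)=R$. A reflexive module is the kernel of a map of finite free modules, so its sections also extend uniquely. Apply this to $\mathcal Hom$.

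For (b), let $F$ be reflexive on $\mathfrak U_K$. Choose a $\pi$-torsion-free coherent model $\mathcal N$ of $F^\vee$, and put $M^i=\operatorname{Ext}^i_{\mathfrak U}(\mathcal N,\mathcal O)$. These modules are derived $\pi$-complete because $\mathcal O=R\varprojlim\mathcal O/\pi^n$. Extend $\mathcal N/\pi$ to a finite $k[x]$-module $N_0$. Since $H^0(\mathfrak U_k,\mathcal O)=k[x]$ and $H^1(\mathfrak U_k,\mathcal O)=0$, we get
$$M^i/\pi\hookrightarrow\operatorname{Ext}^i_{\mathfrak U_k}(\mathcal N/\pi,\mathcal O)=\operatorname{Ext}^i_{k[x]}(N_0,k[x])\qquad(i=0,1).$$
By derived Nakayama, $M^0$ and $M^1$ are finite over $R$. Hence in the exact sequences
$$0\to M^0/\pi^n\to\operatorname{Hom}_{\mathfrak U}(\mathcal N,\mathcal O/\pi^n)\to M^1[\pi^n]\to0,$$
the right-hand terms form a pro-zero system. Localize at any $g$ with $D(g)\subset\mathfrak U$ and pass to the limit. This gives
$$M^0\otimes_R R\langle1/g\rangle=\operatorname{Hom}_{D(g)}(\mathcal N,\mathcal O).$$
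So $M^0[1/\pi]$ extends $F^{\vee\vee}=F$, and so does its reflexive hull.

In general, (a) is local, and given (a), so is (b). Assume $X$ affine and lift a Noether normalization to a finite map $\phi:\widehat X\to\widehat{\mathbb A}^d$. On generic fibres $\phi_*$ preserves reflexivity, by Serre's condition $S_2$. Put $Z'=\phi^{-1}\phi(Z)$.

By the first case, sections of reflexive sheaves extend uniquely across $Z'$. By (M), they then do so across $Z$. This proves (a). For (b), extend $\phi_*F$ across $\phi(Z)$. Its $\phi_*\mathcal O$-module structure extends by (a). The reflexive hull of the resulting sheaf on $\widehat X_K$ agrees with $F$ off $Z'$, hence off $Z$ by (a). ∎

**Corollary 2.2.** *If $(X,D)$ is a pair and $\dim Z\le d-3$, then $\mathrm{MIC}^\dagger(X)\to\mathrm{MIC}^\dagger(X\setminus Z)$ is fully faithful.*

*Proof.* Assume $X$ affine, with $D$ cut out by $f_1,\dots,f_m$. The sets $\bigcup_i\{|f_i|^n\ge|\pi|\}$ are cofinal among strict neighbourhoods, and their traces are cofinal for $X\setminus Z$.

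Adjoining $\pi/f_i^n$ gives a flat model of the $i$-th piece that is closed in $X\times\mathbb A^1$. In this model the preimage of $Z$ has dimension at most $d-2$. So morphisms of bundles extend uniquely over each piece, by Lemma 2.1(a), and they remain horizontal by (M). Overlaps have models in $X\times\mathbb A^2$, where the preimage of $Z$ is still nowhere dense in the special fibre. So the extensions glue, again by (M). ∎

## 3. The Fuchs theorem over a connected base

Let $W$ be a reduced affinoid with a derivation $\theta$ such that the operators $\binom\theta n$ are uniformly bounded on $\mathcal O(W)$. A *$\theta$-module* is a vector bundle with an operator $\theta$ satisfying the Leibniz rule. Call it **Robba** if
$$\Big\|\tbinom\theta nf\Big\|\,\sigma^n\to0\quad\text{for all sections }f\text{ and all }0<\sigma<1.$$
Since $\binom\theta n(af)=\sum_i\binom\theta i(a)\binom\theta{n-i}(f)$, it suffices to test generators. So the condition is preserved by pullback along maps compatible with $\theta$.

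Write $A(J)=\{|t|\in J\}$, and take $\theta=t\partial_t$ on $B\times A(J)$ for an affinoid $B$. On fibres, our condition is the usual Robba condition.

A $\theta$-module $F$ on $B\times A(J)$ is **$\Sigma$-Fuchsian** if $F=H\otimes_{\mathcal O(B)}\mathcal O$, where $H$ is a $\theta$-stable finite projective $\mathcal O(B)$-module of sections, killed by a polynomial in $\theta$ with roots in $\Sigma$. No difference in $\Sigma$ is a nonzero integer. So Laurent expansion shows that $H$ consists of *all* sections killed by such a polynomial. In particular, $H$ is unique and does not change when $J$ shrinks.

On a Robba module we have Dwork's projectors, for $a\in\mathbb Z_p$ and $h\ge0$:
$$e_{a,h}=p^{-h}\sum_{\zeta^{p^h}=1}\zeta^{-a}\sum_{n\ge0}(\zeta-1)^n\tbinom\theta n .$$
They are defined over $K$. We have $e_{0,0}=1$, and $e_{a,h}$ is the sum of the $e_{a',h+1}$ over the $p$ classes $a'$ lifting $a$ modulo $p^h$. On a generalized $\theta$-eigenvector with eigenvalue $\gamma\in\mathbb Z_p$, the operator $e_{a,h}$ acts as $1$ if $\gamma\equiv a\pmod{p^h}$ and as $0$ otherwise.

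We use three classical results over a complete extension of $K$. In the first two, $F$ is Robba of rank $r$ on $A(I)$, with $I\subset(0,1)$ closed of positive length.

**(C1)** (Dwork–Robba; [Ke2, §18.2].) For each section $f$, we have $\|\binom\theta nf\|=O(n^{r-1})$.

**(C2)** (Christol–Mebkhout, Dwork; [Ke2, §§13.4–13.6].) Call $(a_i)\in\mathbb Z_p^r$ an *exponent* of $F$ if there are a constant $c$ and sections $f_{i,h}\in e_{a_i,h}F$ with
$$\|f_{i,h}\|\le p^{ch},\qquad |f_{1,h}\wedge\dots\wedge f_{r,h}|_\rho\ge p^{-ch}\qquad(h\ge1,\ \rho\in I).$$
If $F$ is $\Sigma$-Fuchsian, every exponent lies in $(\Sigma+\mathbb Z)^r$. If some exponent lies there, $F$ is $\Sigma$-Fuchsian over the interior of $I$.

By log convexity of Gauss norms, it suffices to check the lower bound in (C2) at one interior $\rho$.

**(C3)** (Christol; [Ke2, §13.7].) A $\theta$-module on the open unit disc that is Robba on closed subdiscs, and whose residue has eigenvalues in $\Sigma$, is $\Sigma$-Fuchsian.

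The following statement is essentially due to Wang [Wa], building on the generization theorems of [Ke1] and [Sh1]. We prove the form we need.

**Proposition 3.1.** *Let $B$ be a smooth connected affinoid and $J=(\lambda,1)$. Let $F$ be a $\theta$-module on $B\times A(J)$ that is Robba over closed subintervals. If the fibre $F_b$ is $\Sigma$-Fuchsian for one $b\in B$, then $F$ is $\Sigma$-Fuchsian.*

*Proof.* Fix a closed interval $I\subset J$ of positive length with endpoints in $|\pi|^{\mathbb Q}$. Let $M=F(B\times A(I))$, of rank $r$. Its norm is the maximum of the fibre norms at the finitely many Shilov points $\xi$ of $B$. Since $|\zeta-1|\le p^{-1/p^h}$ when $\zeta^{p^h}=1$, (C1) gives
$$\|e_{a,h}f\|\le C_f\,p^{rh}.\tag{1}$$

*Step 1: comparing norms at two points.* The ring $R=\mathcal O(B)^\circ$ is a normal domain, topologically of finite type over $V$, and hence excellent [Va]. Shilov points $\xi$ correspond to the minimal primes $\mathfrak q$ over $\pi$, with valuation rings $R_{\mathfrak q}$. For any prime $\mathfrak q$ of an excellent normal domain, there is $c$ with $\mathfrak q^{(cn)}\subset\mathfrak q^n$ for all $n$ ([Sc], [Sw, Theorem 3.3]).

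Suppose that $b\in B$ reduces into $V(\mathfrak q)$. Then there is $\delta<1$ bounding $|g(b)|$ for $g\in\mathfrak q$. For $g\in R$ it follows that
$$|g(\xi)|\le|\pi|^{cn}\ \Longrightarrow\ |g(b)|\le\delta^n.$$
Choose $\kappa\in(0,1)$ with $\delta\le|\pi|^{c\kappa}$. Scaling by powers of $\pi$, we obtain
$$|g(b)|\le C\,\|g\|^{1-\kappa}|g(\xi)|^\kappa\qquad(g\in\mathcal O(B)).\tag{2}$$

*Step 2: all Shilov fibres are Fuchsian.* Keep such $b$ and $\xi$, and fix $\rho$ in the interior of $I$. Choose $f_1,\dots,f_r\in M$ whose wedge product is nonzero at the Gauss point $(b,\rho)$. By multilinearity and the ultrametric inequality, we can choose $a_i\in\mathbb Z_p$ digit by digit so that
$$\omega_h=e_{a_1,h}f_1\wedge\dots\wedge e_{a_r,h}f_r$$
has $|\omega_h|_{b,\rho}$ nondecreasing in $h$. By (1), $(a_i)$ is an exponent of $F_b$.

Apply (2) to the Laurent coefficients of the coordinates of $\omega_h$. With (1), this gives $|\omega_h|_{\xi,\rho}\ge p^{-c'h}$ for some $c'$. So $(a_i)$ is also an exponent of $F_\xi$.

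As $I$ is arbitrary, (C2) shows that $F_b$ is $\Sigma$-Fuchsian if and only if $F_\xi$ is. The scheme $\operatorname{Spec}R/\pi$ is connected, and each of its points is the reduction of some $b$. Hence every $F_\xi$ is $\Sigma$-Fuchsian.

*Step 3: constructing $H$.* Let $\Sigma_0\subset\Sigma$ be the finite set of eigenvalues that occur at Shilov points. In each Shilov fibre, $f\in M$ has a unique convergent expansion
$$f=\sum_{\gamma\in\Sigma_0+\mathbb Z}f_\gamma,\qquad(\theta-\gamma)^rf_\gamma=0,\qquad f_\gamma=\lim_he_{\gamma,h}f.$$
These fibres compute the norm of $M$, so the limits and the sum converge in $M$ itself. Put $H=\bigoplus_{\alpha\in\Sigma_0}\ker(\theta-\alpha)^r\subset M$. Then every element of $M$ is uniquely a convergent series $\sum_n h_nt^n$ with $h_n\in H$.

Submodules of finite modules over an affinoid algebra are closed. So finitely many elements of $H$ generate $M$. Taking constant terms shows that they generate $H$ over $\mathcal O(B)$. Taking Laurent coefficients shows that their relations in $M$ are generated by their relations in $H$. Thus $M=H\otimes\mathcal O(B\times A(I))$, and $H$ is projective by faithful flatness. By uniqueness, $H$ is independent of $I$. ∎

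## 4. Canonical extensions

A **$\Sigma$-extension** of $E\in\mathrm{MIC}^\dagger(X)$ is a reflexive coherent sheaf $F$ on $\widehat X_K$, identified with $E$ on a strict neighbourhood, with the following property. For some good open $G$, the sheaf $F|_{\widehat G_K}$ is locally free, and the connection extends to it with logarithmic poles and exponents in $\Sigma$.

We use Shiho's extension theorem only for a smooth divisor.

**(S)** *If $X$ and $D$ are smooth over $V$, restriction is an equivalence between:*

* *generically convergent vector bundles on $\widehat X_K$ with integrable logarithmic connection and exponents in $\Sigma$;*
* *overconvergent isocrystals on $(U_k,X_k)$ with $\Sigma$-unipotent monodromy.*

This is [Sh1, Theorem 3.16], together with the description of locally free log convergent isocrystals as generically convergent logarithmic connections [DP, §§5–6].

Thus $E$ lies in $\mathcal I_\Sigma(X)$ exactly when it is generically convergent and has a $\Sigma$-extension over some good open.

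**Lemma 4.1.** *Let $E,E'$ be generically convergent, with $\Sigma$-extensions $F,F'$. Every morphism $E\to E'$ extends uniquely to a map of sheaves $F\to F'$.*

*Proof.* By (S), it extends over a good open $G$, hence to $]U_k\cup G_k[$. The complement $D_k\setminus G_k$ has codimension at least two in $X_k$, so Lemma 2.1(a) extends it to $\widehat X_K$. By (F), the result agrees with the given map on a strict neighbourhood. Uniqueness follows from (M). ∎

For all maps of pairs used below, each component of the new boundary dominates a component of $D$ and inherits its set $\Sigma$.

**Lemma 4.2.** *Let $(X',D')\to(X,D)$ be a map of pairs, with $D'$ the reduced preimage of $D$, of one of the following kinds:*

*(a) an étale map, surjective on special fibres;*

*(b) base change to a finite Galois extension of $K$;*

*(c) the quotient by a finite group $\Gamma$ that acts freely on $U'_K$, and freely in codimension one on $X'_K$;*

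*(d) a proper map that is an isomorphism over $U$ and over a good open.*

*If $E$ is generically convergent and its pullback has a $\Sigma$-extension $F'$, then $E$ has one.*

*Proof.* In (a) and (b), Lemma 4.1 provides a descent datum on $F'$, compatible with the one on the pullback of $E$. Coherent sheaves and their morphisms descend [Og, §1], and hence so do the required properties.

In (c), Lemma 4.1 makes $F'$ equivariant. Take the invariants of its direct image. The closure of the branch locus of the generic fibre meets $X_k$ in codimension at least two. So the map is a $\Gamma$-torsor over $\widehat G_K$ for a small enough good open $G$, and the logarithmic connection descends there with the same exponents.

In (d), take the reflexive hull of the direct image of $F'$. ∎

Suppose $X$ is affine and étale over $Y\times T_P$. A vector $v\in N$ defines a derivation $\theta_v$ over $Y$ by $\theta_v\chi^m=\langle m,v\rangle\chi^m$. The corresponding action of the formal multiplicative group lifts uniquely to $X$. So the operators $\binom{\theta_v}n$ preserve $\mathcal O(X)$, and the Robba condition makes sense on $\widehat X_K$.

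**Lemma 4.3.** *Suppose moreover that $X$ and $D$ are smooth. A generically convergent vector bundle with logarithmic connection on $\widehat X_K$ is Robba for every $\theta_v$.*

*Proof.* Let $G$ be an affine open, with dense special fibre, over which the bundle is a convergent isocrystal. The projection and the action map $\widehat G_K\times\{|u-1|<1\}\to\widehat G_K$ have the same reduction. So the Taylor isomorphism between the two pullbacks converges. It is given by $f\mapsto\sum_n\binom{\theta_v}nf\,(u-1)^n$. This proves the Robba condition on $\widehat G_K$, and (M) gives it on $\widehat X_K$. ∎

### The product case

Let $S$ be affine and étale over $Y\times\mathbb A^s$, with boundary $t_1\cdots t_s=0$. Put $S_j=\{t_j=0\}$ and $\theta_j=t_j\partial_{t_j}$. For $\lambda<1$ in $|\pi|^{\mathbb Q}$, define affinoids in $\widehat S_K$ by
$$W_j=\{|t_i|\ge\lambda\text{ for all }i>j\},\qquad B_j=W_j\cap\{t_j=0\}.$$
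Thus $W_s=\widehat S_K$, and the $W_0$ are cofinal among strict neighbourhoods.

**Proposition 4.4.** *Let $E$ be generically convergent, and Robba on $W_0$ for every $\theta_j$.*

*(a) If $E$ has a $\Sigma$-extension near one generic point of $S_{j,k}$, it has one near every generic point of the same connected component of $S_{j,k}$.*

*(b) Suppose it has one near every generic point of every $S_{j,k}$. Then it has one on $S$, which is a vector bundle with logarithmic connection. For $\lambda$ near $1$, this bundle is $\Sigma$-Fuchsian on each $W_j\cap\{|t_j|<1\}=B_j\times A([0,1))$.*

*Proof.* For $\Lambda\subset\{1,\dots,s\}$, put $W_\Lambda=\{|t_i|\ge\lambda\text{ for }i\in\Lambda\}$. For $j\notin\Lambda$, put $B=W_\Lambda\cap\{t_j=0\}$. We first record three facts.

(i) *There is an isomorphism $W_\Lambda\cap\{|t_j|<1\}\cong B\times A([0,1))$ identifying $\theta_j$ with $t\partial_t$.* This follows from uniqueness of étale lifts, applied to the completion of $S$ along $S_j$.

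(ii) *Restriction from $W_\Lambda$ to $W_0$ preserves supremum norms.* After a finite Galois extension, we have $\lambda=|\varpi|$ for a scalar $\varpi$. A model of $W_\Lambda$ is then obtained from $S$ by adjoining $u_i$ with $t_iu_i=\varpi$, for $i\in\Lambda$. The other $t_i$ are invertible on a dense open of its special fibre. Apply (M).

(iii) *Reduction induces a bijection $\pi_0(B)\to\pi_0(S_{j,k})$.* After the same extension, the analogous model of $B$ has reduced special fibre. Therefore its generic and special fibres have the same idempotents. The special fibre is the spectrum of the graded ring $\mathcal O(S_{j,k})[u_i]/(t_iu_i)$, whose idempotents lie in degree zero. Take Galois orbits to return to $K$.

For a generic point $\eta$ of $S_{j,k}$, let $b_\eta\in B$ be the point above it. Suppose $E$ has a $\Sigma$-extension near $\eta$. By Lemma 4.3 and (C3), the fibre of that extension over $b_\eta$ is $\Sigma$-Fuchsian. After increasing $\lambda$, the same holds for the fibre of $E$ on $A((\lambda,1))$.

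For (a), take $\Lambda=\{i:i\ne j\}$. By Proposition 3.1, $E=H\otimes\mathcal O$ over the connected component of $B$ containing $b_\eta$. Covariant derivatives along $B$ commute with $\theta_j$, so they preserve $H$. Thus $H\otimes\mathcal O$ extends $E$ logarithmically over the disc, with residue $\theta_j|_H$. By (iii), gluing this to $E$ gives all the required local extensions.

For (b), suppose inductively that $E$ extends to a vector bundle on $W_{j-1}$ with logarithmic connection and exponents in $\Sigma$. By (ii), this bundle is Robba for $\theta_j$. By (iii), every connected component of $B_j$ contains some $b_\eta$. Proposition 3.1 therefore writes the bundle as $H\otimes\mathcal O$ on $B_j\times A((\lambda,1))$.

As before, $H\otimes\mathcal O$ is a logarithmic connection on $B_j\times A([0,1))$. Its residue along $t_j=0$ is $\theta_j|_H$, and its other residues are independent of $t_j$. So all its exponents lie in $\Sigma$. Glue it to the previous bundle on $\{|t_j|>\lambda\}$, and increase $\lambda$. This gives the extension on $W_j$ and completes the induction. ∎

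## 5. The toroidal extension theorem

**Theorem 5.1.** *Let $(X,D)$ be a pair, not necessarily proper, that is toroidal at every point of $D_k$. Every $E\in\mathcal I_\Sigma(X)$ has a $\Sigma$-extension.*

*Proof.* There is nothing to do away from $D_k$. By Lemma 4.2(a), we may assume that $X$ is affine and étale over $Y\times T_P$.

**Step 1: the Robba condition near the vertices.**

For a rational polytope $\Delta\subset P$, let $X_\Delta\subset\widehat X_K$ be the affinoid with model $X\times_{T_P}T_\Delta$. It is the preimage of $\Delta$ under tropicalization.

The tube $]U_k[$ is the preimage of the union of the bounded faces of $P$. Any strict neighbourhood contains a set $\{\max_i|f_i|\ge\lambda\}$, where the $f_i$ are monomials defining $D_P$. So $E$ is defined on $X_\Delta$ whenever $\Delta$ lies close enough to the union of the bounded faces. We consider only such $\Delta$.

Call $\Delta$ *Robba* if $E|_{X_\Delta}$ is Robba for all $\theta_v$. This property passes to subpolytopes. The open subschemes $T_{\{z\}}\subset T_\Delta$, for $z$ a vertex of $\Delta$, together have dense special fibre. So (M) gives
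$$\Delta\text{ is Robba if each of its vertices is Robba.}\tag{3}$$

Let $G$ be a good open over which $E$ extends to a vector bundle with logarithmic connection. Let $z$ be a rational point in the relative interior of a face $\Phi$ of $P$. The map from the reduced special fibre of $T_{\{z\}}$ to $O_\Phi$ is a surjection of tori, hence flat.

Suppose $\Phi$ is a vertex or an unbounded edge. The generic points of the preimage of $O_\Phi$ in $X$ are then generic points of $X_k$ or of $D_k$, so they lie in $G$. By flatness, $G\times_{T_P}T_{\{z\}}$ has dense special fibre in $X\times_{T_P}T_{\{z\}}$. Apply Lemma 4.3 to an affine cover of $G$, and then use (M). We find that the vertices of $P$ are Robba, and so are the rational points of each unbounded edge close enough to its vertex.

By (3), every bounded edge is Robba, and hence so are its rational points.

Now fix a vertex $w$, and choose a nearby rational point other than $w$ on each edge through $w$. The convex hull of these points and $w$ is a neighbourhood of $w$ in $P$. It is Robba by (3). A further application of (3) gives:

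$(*)$ *Any $\Delta$ as above whose vertices are all close enough to vertices of $P$ is Robba.*

**Step 2: reduction to products.**

Consider the closed cone over $P\times\{1\}$ in $N_{\mathbb R}\times\mathbb R$. Its rays are spanned by the vectors $(w,1)$, for $w$ a vertex, and $(v,0)$, for $v$ a primitive generator of an extremal ray of the recession cone. Perform a star subdivision at each $(v,0)$ in turn. No new ray is created.

After the subdivision at $(v,0)$, this vector lies outside the span of the other rays in every cone containing it. Later subdivisions preserve this property, since they only produce cones spanned by subsets of the rays of existing cones. Every new cone contains some $(v,0)$. So we obtain a subdivision of $P$ into cells
$$C=Q+\mathbb R_{\ge0}v_1+\dots+\mathbb R_{\ge0}v_s,$$
where $Q$ is a bounded face of $P$ and the $v_i$ are linearly independent modulo the direction space of $Q$.

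Let $\beta:X'\to X$ be the induced proper modification. It is covered by the opens $X'_C=X\times_{T_P}T_C$. Bounded faces and edges of $P$ are not subdivided. Hence $\beta$ is an isomorphism over $U$ and over a good open.

Fix $C$, and translate a vertex of $Q$ to the origin. Choose a saturated sublattice $N_0\subset N$ whose real span contains $Q$ and is complementary to the span of the $v_i$. Put $N'=N_0\oplus\bigoplus_i\mathbb Zv_i$. The toric scheme of $C$ with respect to $N'$ is $T_Q\times\mathbb A^s$, where $T_Q$ is formed using $N_0$. By base change we obtain a finite map
$$q:S\to X'_C,\qquad S\text{ affine and étale over }(Y\times T_Q)\times\mathbb A^s.$$
The scheme $Y\times T_Q$ has smooth generic fibre and geometrically reduced special fibre.

By Lemma 4.2(b), we may enlarge $K$ to contain the roots of unity of order $[N:N']$, for all cells $C$. This only rescales the polyhedra. Then $q$ is the quotient by a finite group $\Gamma\cong N/N'$. Each $v_i$ is primitive in $N$, so $\Gamma$ acts freely on $S_K$ outside $\bigcup_{i\ne j}\{t_i=t_j=0\}$. Thus $q$ is as in Lemma 4.2(c), and it does not change exponents. The order of $\Gamma$ may be divisible by $p$.

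The derivation $\theta_{v_j}$ lifts to $\theta_j$ on $S$. For $\lambda=|\pi|^\epsilon$, the affinoid $W_0\subset\widehat S_K$ maps to $X_\Delta$, where
$$\Delta=Q+\sum_i[0,\epsilon]v_i.$$
For small rational $\epsilon>0$, this polytope is Robba by $(*)$. The pullback of $E$ to $S$ is also generically convergent. So it satisfies the standing hypotheses of Proposition 4.4.

**Step 3: the exponents along the new components.**

Fix one of the vectors $v$. Let $D_v\subset X$ and $D'_v\subset X'$ be the preimages of the corresponding toric divisors. Call a generic point $\eta$ of $D'_{v,k}$ *extendable* if $\beta^*E$ has a $\Sigma$-extension near $\eta$. We show that all of them are extendable.

Suppose $\eta$ is extendable and its closure meets that of another generic point $\eta'$ at $x$. Choose a cell $C$ with $x\in X'_C$. Then $v=v_j$ for some $j$.

Any point $\tilde\eta'\in S$ above $\eta'$ specializes to a point $\tilde x$ above $x$. Since $q$ is finite and $\Gamma$ is transitive on its fibres, some $\tilde\eta$ above $\eta$ also specializes to $\tilde x$. Thus $\tilde\eta$ and $\tilde\eta'$ lie in the same connected component of $S_{j,k}$. The extension near $\eta$ pulls back to one near $\tilde\eta$, and Proposition 4.4(a) gives one near $\tilde\eta'$. This holds for every $\tilde\eta'$ above $\eta'$, so Lemma 4.2(a),(c) shows that $\eta'$ is extendable.

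Extendability is therefore constant on each connected component of $D'_{v,k}$.

The map $D'_v\to D_v$ is a base change of a proper birational map of normal toric schemes. So it is surjective with connected fibres. Each connected component of $D'_{v,k}$ is thus the full preimage of a connected component of $D_{v,k}$. In particular, it contains a point above a generic point of $D_{v,k}$. There $\beta$ is an isomorphism, and the point is extendable because $E\in\mathcal I_\Sigma(X)$.

**Step 4: descent.**

By Step 3, Proposition 4.4(b) gives a $\Sigma$-extension on each $S$. Parts (c), (a) and (d) of Lemma 4.2 then give one successively on each $X'_C$, on $X'$, and on $X$. ∎

## 6. Proofs of the main theorems

We recall three facts on regular connections ([De, II.3–5], [AB, I.4], [An]).

* Regularity can be checked at the generic points of the boundary divisors of any normal compactification.
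* On a smooth variety with normal crossing boundary, a regular connection with exponents in $\Sigma+\mathbb Z$ has a unique locally free logarithmic extension with exponents in $\Sigma$. We call it the Deligne extension.
* If no exponent of a logarithmic connection is a positive integer, its logarithmic and meromorphic de Rham complexes are quasi-isomorphic. The proof, by the pole order filtration, also applies after analytification.

### Proof of Theorem A

(1) Let $\mathcal E\in\mathcal R_\Sigma$. Take its Deligne extension on the open where $X_K$ and $D_K$ are smooth. The complement has codimension at least two, so the direct image $\mathcal F$ on $X_K$ is coherent and reflexive. Then $\mathcal F^{\rm an}$ is a $\Sigma$-extension of $j^\dagger\mathcal E$. Hence $j^\dagger\mathcal E\in\mathcal I_\Sigma(X)$.

By Lemma 4.1 and GAGA, any morphism $j^\dagger\mathcal E\to j^\dagger\mathcal E'$ comes from an algebraic map $\mathcal F\to\mathcal F'$. The tube $]U_k[$ contains a nonempty affinoid subdomain of each component of $U_K^{\rm an}$. By the identity principle, the map $\mathcal E\to\mathcal E'$ is horizontal and unique.

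(2) By (1) and Corollary 2.2, both functors are fully faithful. It remains to algebraize an object $E\in\mathcal I_\Sigma(X\setminus Z)$.

Theorem 5.1 gives a $\Sigma$-extension of $E$ on $]X_k\setminus Z[$. By Lemma 2.1(b), it extends to a reflexive sheaf on $\widehat X_K=X_K^{\rm an}$. By GAGA, this is $\mathcal F^{\rm an}$ for a reflexive sheaf $\mathcal F$ on $X_K$.

Let $\mathcal T$ be the coherent sheaf of derivations of $\mathcal O_{X_K}$ that preserve the ideal of $D_K$. Let $\mathcal P^1(\mathcal F)$ be the sheaf of first-order principal parts. For a suitable good open $G$, the connection on $](U_k\cup G_k)\setminus Z[$ is an $\mathcal O$-linear map
$$\mathcal P^1(\mathcal F)^{\rm an}\to\mathcal Hom(\mathcal T,\mathcal F)^{\rm an}.$$
The target is reflexive, so the map factors through the reflexive hull of the source. It extends to $X_K^{\rm an}$ by Lemma 2.1(a), and is algebraic by GAGA.

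On $\mathcal E=\mathcal F|_{U_K}$, the resulting operator satisfies the Leibniz rule and is integrable, by the identity principle. By construction it has logarithmic poles at the generic points of $D_K$. Its exponents lie in $\Sigma$, since every component of $D_K$ meets $\widehat G_K$. Thus $\mathcal E$ is regular, and it is generically convergent because $E$ is.

Finally, the identification of $j^\dagger\mathcal E$ with $E$ over $X\setminus Z$ is horizontal on the tube. It is therefore horizontal on a strict neighbourhood, by (F). ∎

### Proof of Theorem B

For $X$, and for each pair $S$ over $X$ that appears in §5, consider the derived direct image of the de Rham complex of $\mathcal G$ from the complement of the boundary to $S_K$. Represent it by a Čech complex. Its terms are quasi-coherent and its differentials are differential operators, so it has an analytification $\mathcal K_S$ on $\widehat S_K$. Restriction gives a map
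$$\gamma_S:R\Gamma(\widehat S_K,\mathcal K_S)\to\varinjlim_WR\Gamma_{\rm dR}(W,\mathcal G).$$
GAGA extends to quasi-coherent sheaves by filtered colimits. It identifies $\gamma_X$ with the map in the theorem.

Both sides of $\gamma_S$ have the following properties:

* They satisfy descent for étale covers of the model, and commute with finite extension of $K$.
* They are unchanged by the modification $\beta$. On the left this is relative GAGA. On the right, $\beta$ identifies cofinal systems of strict neighbourhoods.
* Their values on $S/\Gamma$ are the $\Gamma$-invariants of their values on $S$, since $K$ has characteristic zero.

So it suffices to treat a product chart $S$ on which Proposition 4.4(b) applies to $\mathcal E$ and $\mathcal E'$.

Let $\mathcal F,\mathcal F'$ be the Deligne extensions on $S_K$. By Lemma 4.1, their analytifications on $\widehat S_K$ are the bundles of Proposition 4.4(b). No exponent of $\mathcal Hom(\mathcal F,\mathcal F')$ is a nonzero integer. So we may replace $\mathcal K_S$ by the logarithmic de Rham complex of this bundle. Write $H^*$ for its hypercohomology.

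On $B_j\times A([0,1))$ the bundle has the form $H\otimes\mathcal O$. The operator $\theta_H=\theta_j|_H$ is killed by a polynomial whose roots $\gamma$ are differences of elements of $\Sigma$. We claim that, for $0<\mu<1$,
$$H^*\big(B_j\times A([0,1))\big)\xrightarrow{\ \sim\ }H^*\big(B_j\times A((\mu,1))\big).\tag{4}$$
Both spaces are quasi-Stein, so we may compute with global sections. Up to shift, the quotient of the two complexes is the cone of $\theta_j$ acting on the series
$$\sum_{n<0}h_nt_j^n,\qquad h_n\in H\otimes\Omega^\bullet_{B_j}(\log),$$
that converge for $|t_j|>\mu$. On the $n$-th term, $\theta_j$ acts by $\theta_H+n$, which is invertible. The norm of its inverse is bounded by a constant times a fixed power of $\max_\gamma|\gamma+n|^{-1}$. This grows subexponentially in $-n$, because each $\gamma$ is non-Liouville. So $\theta_j$ is bijective on these series, which proves (4).

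By (4) and Mayer–Vietoris, $H^*(W_j)\cong H^*(W_j\cap\{|t_j|>\mu\})$. Letting $\lambda,\mu\to1$ gives
$$\varinjlim_\lambda H^*(W_j)\cong\varinjlim_\lambda H^*(W_{j-1}).$$
The composite of these isomorphisms, for $j=s,\dots,1$, is the map induced by $\gamma_S$. ∎

### Proof of Theorem C

Take $X=\mathbb P^2_V$ and $D=\{xy=\pi z^2\}$. Then $D_K$ is a smooth conic and $D_k$ is a pair of lines. The divisor $D$ is smooth over $V$ except at $(0:0:1)\in X_k$. So the pair is toroidal at all other points of $D_k$.

The function $u=x/y$ is a unit on $U_k$ and on a strict neighbourhood of $]U_k[$. Let $\alpha=1/n$, with $n\ge3$ prime to $p$, and put
$$E=(\mathcal O,\ d+\alpha\,du/u).$$
This is the pullback of a Kummer isocrystal along $u:U_k\to\mathbb G_m$. It is overconvergent and tame, with exponents $\alpha$ and $-\alpha$ along the two lines. The set $\Sigma=\{\alpha,-\alpha\}$ satisfies our hypotheses, and $E\in\mathcal I_\Sigma(X)$.

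Suppose $E\cong j^\dagger\mathcal E$ for an algebraic integrable connection $\mathcal E$ on $U_K$. The affine surface $U_K$ has Picard group $\mathbb Z/2$, and $H^1_{\rm dR}(U_K)=0$ by the Gysin sequence. Hence $\mathcal E^{\otimes2}\cong(\mathcal O,d+df)$ for some function $f$.

Restrict to the circle $\{z=0,\ |u|=1\}\subset\,]U_k[$. We get
$$2\alpha\,du/u=df+dg/g\qquad\text{for some }g\in K\langle u,u^{-1}\rangle^\times.$$
The residue of $df$ is zero and that of $dg/g$ is an integer. So $2\alpha\in\mathbb Z$, a contradiction. ∎
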